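\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\gf}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{On the Correlation Distributions of the Niho Decimations\\ $d=5(2^m-1)+1$ and $d=4(3^m-1)+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q=p^m$ and $d=s(q-1)+1$. Xiong and Yan recently found the cross-correlation distribution of a $p$-ary $m$-sequence of period $q^2-1$ and its $d$-decimation for $(p,s)=(2,4)$. We settle the next case in each parameter, $(p,s)=(2,5)$ and $(p,s)=(3,4)$, for all $m$ with $\gcd(d,q^2-1)=1$. For large $m$ the correlation takes eight and seven values, respectively, and we give every frequency explicitly.

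In both cases Niho's polynomial can split completely on the unit circle, and counting four-element sets of roots is no longer enough. We study instead the surface that parametrizes all the roots in order. Its symmetries split its second cohomology into pieces of dimension at most $14$. We find the Frobenius eigenvalues on every piece from root counts with $q\le16$, duality, and congruences.
\end{abstract}

\section{Introduction and main results}

Let $p$ be a prime, $q=p^m$, and let $\{z(t)\}$ be a $p$-ary $m$-sequence of period $q^2-1$. When $\gcd(d,q^2-1)=1$, its decimation $\{z(dt)\}$ is again an $m$-sequence, and the two have cross-correlation
\[
C_d(\tau)=\sum_{t=0}^{q^2-2}\exp\bigl(2\pi\sqrt{-1}\,(z(t+\tau)-z(dt))/p\bigr),\qquad 0\le\tau\le q^2-2 .
\]
A basic problem in sequence design is to find the values of $C_d$ and how often each occurs; see the survey \cite{HL}.

Decimations $d=s(q-1)+1$ are named after Niho \cite{N}. The distribution for $s=2$ is due to Niho for $p=2$ and to Helleseth \cite{H} for odd $p$. For $s=3$ it was obtained for $p=2$ in \cite{DFHR,XLZH16}, for $p=3$ in \cite{XLZH17}, and for $p\ge5$ in \cite{XY3}. For $(p,s)=(2,4)$, Helleseth, Katz and Li \cite{HKL} restricted the possible values, and Xiong and Yan \cite{XY4} then found the frequencies. Most recently Xia, Li, Zeng and Helleseth \cite{XLZH26} treated $p=2$ with $4s\equiv5\pmod{q+1}$, which leads to a polynomial of degree six. To our knowledge, $(2,4)$ was the only solved pair with a fixed integer $s\ge4$.

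We solve the pairs $(2,5)$ and $(3,4)$. For a monic $h\in\mathbb Z[y]$ of degree $r$, let $[h]$ be the multiset of the $2r$ roots of $x^rh(x+p^2/x)$, and put
\[
w(h)=\sum_{\alpha\in[h]}\alpha^m .
\]
As $m$ varies, this is an integer linear recurrence sequence. For instance, $w(y-t)=V_m$, where $V_0=2$, $V_1=t$ and $V_{j+2}=tV_{j+1}-p^2V_j$. For $p=2$ we need
\begin{align*}
h_1&=y^3-y^2-9y-3, & h_6&=y^5+y^4-16y^3-16y^2+42y+15,\\
h_2&=y^4-3y^3-13y^2+45y-24, & h_7&=y^5+y^4-18y^3-6y^2+72y-45,\\
h_3&=y^3-2y^2-5y+4, & h_8&=y^5+y^4-16y^3-8y^2+58y+15,\\
h_4&=y^3-11y-12, & h_9&=y^5+y^4-18y^3-14y^2+72y+51,\\
h_5&=y^2+2y-7.
\end{align*}

\begin{theorem}\label{bin}
Let $q=2^m$ and $d=5(q-1)+1$, and assume $\gcd(d,q^2-1)=1$, that is, $m$ is even. Put $\theta=(-1)^{m/2}$ and
\begin{gather*}
W_1=w(y-1),\quad W_2=w(y-3),\quad W_3=w(h_1),\quad W_4=w(h_2),\quad W_5=w(h_3),\\
W_6=w(h_4)-w(h_5),\quad W_7=w(h_6)-w(h_7),\quad W_8=w(h_8)-w(h_9).
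\end{gather*}
Then $C_d(\tau)$ takes only the values below. The frequency of a value is $1/L$ times the linear combination of the last fourteen column headings with the coefficients in its row.
{\footnotesize\setlength{\arraycolsep}{3pt}
\[
\begin{array}{c|r|rrrrrrrrrrrrrr}
\hline
\textnormal{Value}&L&q^2&q&\theta q&1&\theta&W_1&\theta W_1&W_2&W_3&W_4&W_5&W_6&W_7&W_8\\ \hline
-q-1&1620&596&-1396&598&110&-162&105&12&-110&21&-60&81&54&-6&-54\\
-1&960&353&730&-744&-1079&232&-189&-38&210&-52&120&-150&-83&0&128\\
q-1&168&31&42&56&3&-28&31&14&-38&14&-24&24&7&7&-31\\
2q-1&216&13&-50&8&13&0&-9&-18&14&-12&12&0&9&-18&18\\
3q-1&60&1&2&6&-13&14&0&2&0&1&0&-3&-1&3&1\\
4q-1&480&1&-6&8&225&-232&-5&2&10&-4&0&6&-11&4&-4\\
5q-1&1080&1&70&-88&-323&324&-3&-6&-10&6&0&0&9&-15&-9\\
8q-1&181440&1&-518&56&4537&-4536&435&42&-190&-84&-120&162&189&168&216\\ \hline
\end{array}
\]}
\end{theorem}

\begin{theorem}\label{ter}
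Let $q=3^m$ and $d=4(q-1)+1$, and assume $\gcd(d,q^2-1)=1$, that is, $m\not\equiv3\pmod6$. Put $w_1=w(y-4)$, $w_2=w(y+2)$ and $w_3=w(y)$. Then $C_d(\tau)$ has the distribution
{\small
\[
\begin{array}{c|l|l}
\hline
\textnormal{Value}&\textnormal{Frequency, $m$ even}&\textnormal{Frequency, $m$ odd}\\ \hline
-q-1&(309q^2-518q+169-w_1+21w_3)/840&(103q^2-276q+33-33w_1)/280\\
-1&(53q^2+86q-253-w_1-7w_2-7w_3)/144&(53q^2+162q-181+53w_1-7w_2)/144\\
q-1&(11q^2-32q+61+w_1+10w_2-w_3)/60&(11q^2-2q+11-21w_1+10w_2)/60\\
2q-1&(3q^2+32q-25+w_1-9w_2+3w_3)/48&(q^2-4q-7+w_1-3w_2)/16\\
3q-1&(q^2-2q+1-5w_1+4w_2+w_3)/72&(q^2+67+w_1+4w_2)/72\\
4q-1&(q^2-22q+11+11w_1+5w_2-11w_3)/240&(q^2+38q-149+9w_1+5w_2)/240\\
6q-1&(q^2+28q+1-29w_1-35w_2+49w_3)/5040&(q^2-72q+421-71w_1-35w_2)/5040\\ \hline
\end{array}
\]}
\end{theorem}

Every $w(h)$ above is $O(q)$, so all the listed values occur for large $m$. Here are the frequencies of $(i-1)q-1$ in four examples:
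\[
\begin{array}{c|rrrrrrrr}
\hline
(p,s,m)&i=0&1&2&3&4&5&6&7\\ \hline
(2,5,6)&1428&1606&744&234&64&7&12&0\\
(2,5,8)&23936&24267&12032&3976&1136&140&48&0\\
(3,4,4)&2368&2453&1161&464&104&6&0&4\\
(3,4,5)&21510&21942&10820&3705&791&265&0&15\\ \hline
\end{array}
\]
The binary value $8q-1$ first appears at $m=10$, with frequency $5$.

The proof in \cite{XY4} adds one count, that of quartets of roots, to four moment identities. Here there are eight or seven unknown frequencies, so we determine the whole distribution of cycle types of Frobenius on the roots. We use the surface of ordered roots. Its analogue for $s=3$ is the K3 surface of \cite{PTV}, which was applied to Niho decimations in \cite{XY3}. The parity restriction that we find for $p=2$ is analogous to the one in \cite{HKL}.

What the two cases share is that $s-1$ is a power of $p$. This lets us describe the ramification of the surface by the classical trinomials with Galois group $\mathrm{PGL}_2$ \cite{A,Bl}. A theorem of Deligne and Lusztig then yields the dimension of each symmetric piece of the cohomology from counts of single roots and pairs of roots. Recovering eigenvalues from a few traces and a functional equation is a standard technique. For $p=2$ we supplement it with congruences, which replace all enumeration beyond $q=16$.

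Section~\ref{pre} collects the tools, and Section~\ref{roots} passes from root frequencies to cycle types. Section~\ref{surf} studies the surface. Sections~\ref{dims} and~\ref{eig} compute the dimensions and eigenvalues, and Section~\ref{done} finishes the proofs. The root counts for small $q$ are in Appendix~\ref{app}.

\section{Preliminaries}\label{pre}

From now on $(p,Q)=(2,4)$ or $(3,3)$, $s=Q+1$, $n=2Q+1$ and $k=\overline{\gf}_p$. Write $\bar a=a^q$ and $U_{q+1}=\{x\in k:x^{q+1}=1\}$. Cycle types are written without their fixed points, and $\fix(\sigma)$ is the number of fixed points of $\sigma$. Cohomology is $\ell$-adic and taken over $k$, and $F$ is the $p$-power Frobenius endomorphism. Let $\Lambda(g,V)$ be the alternating trace of $g$ on $H_c^*(V)$.

\begin{lemma}\label{lef}
Let $V$ be a quasi-projective variety over $\gf_p$, and let $g$ be an $\gf_p$-automorphism of finite order.
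\begin{enumerate}
\item[(i)] For $m\ge1$, $\Lambda(gF^m,V)$ is the number of fixed points of $gF^m$ \cite[\S3]{DL}.
\item[(ii)] If $g_p$ and $g'$ are the $p$-part and the prime-to-$p$ part of $g$, then $\Lambda(g,V)=\Lambda(g_p,V^{g'})$ \cite[Theorem 3.2]{DL}.
\item[(iii)] If $V$ is projective and $g$ has no fixed point, then $\Lambda(g,V)=0$ \cite[Exp.~III]{SGA5}.
\end{enumerate}
\end{lemma}

An identity between finite sums $\sum c_\alpha\alpha^m$ with $\alpha\neq0$ that holds for all $m\ge1$ also holds for $m=0$. We call this \emph{setting $m=0$}.

\begin{lemma}\label{pure}
Let $V$ be a normal projective surface over $\gf_p$. Suppose that the complete local ring at each point of $V(k)$ has a finite extension that is a regular local ring. Then $V$ satisfies Poincar\'e duality, and the eigenvalues of $F$ on $H^i(V)$ have absolute value $p^{i/2}$.
\end{lemma}

\begin{proof}
The punctured spectrum of the regular ring is simply connected, by purity of the branch locus. Hence that of the original ring has finite fundamental group. Its $H^1$ vanishes, and so does its $H^2$ by duality. Thus $V$ is a rational homology manifold, and \cite[3.3.11]{D} applies.
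\end{proof}

\begin{lemma}\label{fe}
Let $F$ act on a space of dimension $r$, multiplying a nondegenerate bilinear form by $p^2$. Let $e_j$ be the elementary symmetric functions of its eigenvalues. Then $e_{r-j}=\eta p^{r-2j}e_j$ for all $j$, with a fixed sign $\eta$. In particular, the traces of $F,\dots,F^t$ determine the eigenvalues if $e_j\ne0$ for some $j$ with $r-t\le j\le t$.
\end{lemma}

\begin{proof}
The eigenvalues are stable under $\alpha\mapsto p^2/\alpha$, and $\det F=\eta p^r$. The traces give $e_1,\dots,e_t$ by Newton's identities.
\end{proof}

Let $P=\mathrm{PGL}_2(Q)$ act on $\PP^1(\gf_Q)$, and let $G=\mathrm{AGL}_1(Q)$ act on $\gf_Q$. Thus $(G,P)=(S_3,S_4)$ for $Q=3$ and $(A_4,A_5)$ for $Q=4$. The permutation $\phi:j\mapsto j^p$ is trivial for $Q=3$ and a transposition for $Q=4$. Put $G_m=\phi^mG$ and $P_m=\phi^mP$.

\begin{lemma}\label{dickson}
\begin{enumerate}
\item[(i)] The curve of ordered roots, up to scaling, of the polynomials $Z^{Q+1}+aZ+b$ with $b\ne0$ is a disjoint union of $S_{Q+1}$-translates of a curve $\mathcal C\cong\PP^1\setminus\PP^1(\gf_Q)$. The stabilizer of $\mathcal C$ is $P$, and $F\mathcal C=\phi\,\mathcal C$.
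\item[(ii)] The polynomial $Z^Q(\alpha+Z)+\gamma$ splits over a finite extension $k[u,v]$ of $k[\alpha,\gamma]$. Its inertia group is $P$ at $(0,0)$ and $G$ at the other points of $\gamma=0$. For $\alpha=1$, its Frobenius coset over $\gf_q((\gamma))$ is $G_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi_j=(u+jv)^{Q-1}$ for $j\in\gf_Q$, and $\xi_\infty=v^{Q-1}$. By Dickson \cite{Di},
\[
\prod_j(Z-\xi_j)=Z^{Q+1}+c_1Z+c_0,\qquad k[u,v]^{\mathrm{GL}_2(Q)}=k[c_1,c_0].
\]
The group $\mathrm{GL}_2(Q)$ permutes the $\xi_j$ through $P$, and $\xi_j(u,v)^p=\xi_{\phi(j)}(u^p,v^p)$. When the $\xi_j$ are distinct, the relation $u\xi_0+v\xi_\infty=(u+v)\xi_1$ recovers $(u:v)$ from their ratios. The curve in (i) is smooth because the polynomials are separable. This proves (i).

The products $\prod_{i\ne j}\xi_i$ are the roots of the polynomial in (ii), with $\alpha=\pm c_1$ and $\gamma=\pm c_0^Q$. So the inertia groups are the images in $P$ of the stabilizers of $(0,0)$ and of $(0,v)$, $v\ne0$. The Frobenius coset lies in $P_m$ and fixes the simple root.
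\end{proof}

\section{Root frequencies and cycle types}\label{roots}

The condition $\gcd(d,q^2-1)=1$ is equivalent to $\gcd(n,q+1)=1$. We call such $m$ \emph{admissible}. For $a\in\gf_{q^2}$, let $N(a)$ be the number of distinct roots in $U_{q+1}$ of
\[
f_a(X)=X^n+aX^{Q+1}+\bar aX^Q+1 .
\]
For admissible $m$, Niho's reduction \cite[Lemma 4]{HL} says that the values $C_d(\tau)$ are, with multiplicity, the numbers $(N(a)-1)q-1$ for $a\in\gf_{q^2}^*$.

We have
\begin{equation}\label{fac}
X^n+aX^{Q+1}+bX^Q+c=(X^Q+a)(X^{Q+1}+b)+c-ab,
\end{equation}
and the derivative is $X^Q(X^Q+a)$. For $c\neq0$, this polynomial is therefore inseparable exactly when $c=ab$.

\begin{lemma}\label{insep}
Let $m$ be admissible and $g=\gcd(Q+1,q+1)$. On $U_{q+1}$, the function $N$ takes the value $g$ at $a=-1$, the value $g+1$ at $(q+1)/g-1$ points, and the value $1$ at the remaining points.
\end{lemma}

\begin{proof}
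Here $f_a=(X^Q+a)(X^{Q+1}+a^{-1})$. The first factor has one root in $U_{q+1}$. The second has $g$ roots there for $(q+1)/g$ values of $a$, and none otherwise. A common root satisfies $x^n=1$, which forces $x=1$ and $a=-1$.
\end{proof}

For the other $a$, put
\[
M_j=\sum_{a\in\gf_{q^2}\setminus U_{q+1}}N(a)(N(a)-1)\cdots(N(a)-j+1).
\]
Inclusion and exclusion gives
\begin{equation}\label{inv}
\#\{a\notin U_{q+1}:N(a)=i\}=\sum_{j=i}^n\frac{(-1)^{j-i}M_j}{i!\,(j-i)!}.
\end{equation}

To compute the $M_j$, consider the polynomials
\[
f=\delta X^n+aX^{Q+1}+bX^Q+c,\qquad(\delta,a)\ne(0,0),\quad(b,c)\ne(0,0),
\]
up to $f(X)\sim\lambda f(\mu X)$. They form a normal projective toric surface $\B$ over $\gf_p$. Reversing the coefficients defines an involution $\iota$, which inverts the roots. Let $\B^\circ$ be the affine open set $\delta c(\delta c-ab)\ne0$, and let $O$ be the class of $X^n+1$.

Let $\widetilde\Y\subset\PP^{n-1}$ consist of the ordered root tuples $(x_1:\dots:x_n)$ of the polynomials in $\B^\circ$. It is smooth and affine, and $\widetilde\Y/S_n=\B^\circ$. The action of $S_n$ is free except above $O$, since a polynomial in $\B^\circ$ whose roots are stable under a nontrivial scaling has $a=b=0$. Let $\widetilde\X$ be the normalization of $\B$ in $\widetilde\Y$.

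For any $m\ge0$ and $e\in\{0,1\}$, put
\[
\Phi=\Phi_{m,e}=\iota^eF^m,\qquad \kappa=(-1)^eq .
\]
Then $\Phi$ acts on roots by $x\mapsto x^\kappa$. If $\Phi$ fixes $\beta\in\B$ and $x\in\widetilde\X$ lies above $\beta$, the set $\{\sigma\in S_n:\Phi x=\sigma x\}$ is a coset of the inertia group of $x$. We call it the \emph{Frobenius coset} at $\beta$; it is defined up to conjugacy. On $\B^\circ\setminus\{O\}$ it is a single permutation $\sigma_\beta$. At $O$ it is $C_\kappa(n)$, where
\[
C_\kappa(r)=\{j\mapsto\kappa j+i:\ i\in\mathbb Z/r\}\subset\operatorname{Sym}(\mathbb Z/r).
\]

For a class function $\chi$, write $\av S$ for the average of $\chi$ on a set $S$ of permutations. For $m\ge1$, let
\[
\Sigma_{m,e}(\chi)=\sum_{\beta\in\B^\circ\setminus\{O\},\ \Phi\beta=\beta}\chi(\sigma_\beta).
\]
The open set $\delta c\ne0$ is the $(a,b)$-plane modulo the $n$th roots of unity. For admissible $m$, the map $\zeta\mapsto\zeta^{q+1}$ permutes these roots of unity. So each point of this open set fixed by $\Phi_{m,1}$ is represented by exactly one $f_a$. Hence
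\begin{equation}\label{Mj}
M_j=\Sigma_{m,1}(\chi)+\av{C_{-q}(n)}\quad\text{for}\quad\chi=\fix(\fix-1)\cdots(\fix-j+1).
\end{equation}
In Sections~\ref{surf}--\ref{eig}, $m$ need not be admissible.

\section{The surface of ordered roots}\label{surf}

\subsection{One root and two roots}

\begin{lemma}\label{small}
The quotient $\widetilde\Y/S_{n-2}$ is geometrically irreducible. Let $g'=\#\{z\in\gf_q:z^{Q+1}=1\}$, and let $\nu(\sigma)$ be the number of letters in $2$-cycles of $\sigma$. Then $\Sigma_{m,e}(\chi)+\av{C_\kappa(n)}$ has the values
\[
\begin{array}{c|cccc}
\chi&1&\fix&\fix(\fix-1)&\nu\\ \hline
e=0&q^2-q+1&q^2-3q+3&(q-1-g')(q-3)&\\
e=1&q^2-q-1&q^2-q-1&&(q-1-g')(q+1)
\end{array}
\]
\end{lemma}

\begin{proof}
The first three columns count fixed points of $\Phi$ on the quotients of $\widetilde\Y$ by $S_n$, $S_{n-1}$ and $S_{n-2}$. The last counts fixed points of $(1\,2)\Phi$ on $\widetilde\Y/S_{n-2}$.

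The open set $\delta c\neq0$ has $q^2$ fixed points, of which $q-(-1)^e$ satisfy $\delta c=ab$. This gives the first column.

Scale $x_1$ to $1$. Then $\widetilde\Y/S_{n-1}$ is the projective plane $\delta+a+b+c=0$ minus the four lines $\delta=0$, $c=0$, $\delta+a=0$ and $\delta+b=0$. These are in general position. The involution $\iota$ exchanges the first two and preserves each of the others. This gives the second column.

Let $x_2=z$ be a second root, and take $\delta=1$. If $z^{Q+1}=1$, then \eqref{fac} gives $b=-1$ and $c=ab$, which is excluded. For every other $z\neq0$, the polynomials with roots $1,z$ form the pencil
\[
1+a=\lambda(1-z^Q),\qquad 1+b=(1-\lambda)(1-z^{Q+1}),\qquad c=z^Q(\lambda+(1-\lambda)z).
\]
Four distinct values of $\lambda\in\PP^1$ must be removed. At $\lambda=0,1$ one of $x_1,x_2$ is a multiple root, and at $\lambda=z/(z-1),\infty$ one of $c,\delta$ vanishes. This gives irreducibility and the third column. The map $(1\,2)\iota$ fixes $z$ and exchanges the four values in pairs, which gives the last column.
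\end{proof}

\subsection{Ramification}

The complement of $\B^\circ$ is the disjoint union of the curves
\[
E:\ (X^Q-1)(X^{Q+1}-t),\ t\ne0,\qquad D:\ X^Q(X^{Q+1}+aX+b),\ b\ne0,
\]
the curve $\iota D$, and the point $K$ given by $\delta=c=0$.

\begin{lemma}\label{local}
The surface $\widetilde\X$ satisfies the hypothesis of Lemma~\ref{pure}. Its inertia groups are
\[
\begin{array}{c|c|c|c|c}
E,\ t\ne1&E,\ t=1&D,\ a\ne0&D,\ a=0&K\\ \hline
G&P&G&G\times\mathbb Z/(Q+1)&G\times G
\end{array}
\]
Each factor $G$ or $P$ permutes a set of coinciding roots. The cyclic factor rotates the nonzero roots.
\end{lemma}

\begin{proof}
We work over complete local rings, where simple roots lift by Hensel's lemma. A finite purely inseparable base change does not alter inertia groups. For any power series $h$ there is a substitution $Z=X+X^2v(X)$ with
\begin{equation}\label{nf}
X^Q\bigl(\alpha+X+X^2h(X)\bigr)=Z^Q(\alpha+Z).
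\end{equation}
Indeed, \eqref{nf} says $v=h-X^{Q-2}v^Q(\alpha+X+X^2v)$, and this is solved by iteration because $Q>2$.

\emph{Points of $E$.} Normalize $\delta=1$ and $a=-1$, which is a purely inseparable base change. Then
\[
f(1+X)=X^Q(\alpha+X+X^Q+X^{Q+1})+\gamma,\qquad \alpha=1+b,\quad\gamma=b+c .
\]
Now apply \eqref{nf} and Lemma~\ref{dickson}(ii).

\emph{Points of $D$ with $a\ne0$, and $K$.} Use the chart $a=b=1$, with coordinates $\delta,c$. By \eqref{nf}, the roots near $0$ generate the splitting field of $Z^Q(1+Z)+c$. This comes from an extension $k[[\varpi]]$ of $k[[c]]$ with group $G$. At $K$, the roots near $\infty$ give the same extension of $k[[\delta]]$. In both cases $\widetilde\X$ is smooth and the group is as stated.

\emph{The point of $D$ with $a=0$.} Normalizing $\delta=b=1$ is a cyclic base change of degree $Q+1$, whose group rotates the nonzero roots. Write $a=\alpha^Q$. Adjoining one root $x$ near $0$ gives the extension $k[[\alpha,x]]$ of $k[[\alpha,c]]$, of degree $Q$. We have
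\[
f(x+z)=z\Bigl(x^Q(x+\alpha)^Q+z^{Q-1}\bigl(1+(x+z)(2x^Q+a+z^Q)\bigr)\Bigr).
\]
The coefficient of $z^{Q-1}$ is a unit, hence a $(Q-1)$th power. So the other roots near $0$ generate the Kummer extension given by $(x(x+\alpha))^{1/(Q-1)}$. They all lie in the regular ring $k[[x^{1/(Q-1)},(x+\alpha)^{1/(Q-1)}]]$. The Galois group over $k[[\alpha,c]]$ is a subgroup of $S_Q$ of order $Q(Q-1)$, so it is $G$. The full inertia group is an extension of $\mathbb Z/(Q+1)$ by $G$ inside $S_Q\times\mathbb Z/(Q+1)$. It is the direct product, since $[S_Q:G]$ is prime to $Q+1$.
\end{proof}

Let $\X$ be a connected component of $\widetilde\X$ over $k$. Let $\Gamma\subseteq S_n$ be its stabilizer, and put $\Y=\X\cap\widetilde\Y$.

\begin{theorem}\label{geom}
We have $\Gamma=S_7$ for $p=3$ and $\Gamma=A_9$ for $p=2$. Both $F$ and $\iota$ preserve $\X$, so every Frobenius coset lies in $\Gamma$. Moreover $H^1(\X)=H^3(\X)=0$.
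\end{theorem}

\begin{proof}
The group $\Gamma$ is doubly transitive by Lemma~\ref{small}, and contains a $3$-cycle by Lemma~\ref{local}. Hence it contains $A_n$. The surface $\B$ is normal, projective and rational, so it is simply connected and $\Gamma$ is generated by inertia groups. For $p=3$ these contain transpositions. For $p=2$ they are all even, including $\mathbb Z/9$ at $O$. In that case $F$ and $\iota$ move a point above $O$ by $j\mapsto2j$ and $j\mapsto-j$ on $\mathbb Z/9$. Both permutations are even, so $\X$ is preserved.

Let $\mathcal Z=\X\setminus\Y$. Above $D$ and $E$, the inertia group is the whole stabilizer in $\Gamma$ of the ordered root tuple. A point of $\X$ there is therefore determined by this tuple. The tuples move in rational curves: this is clear for $E$, and follows from Lemma~\ref{dickson}(i) for $D$. Hence all components of $\mathcal Z$ are rational, and $H^1(\mathcal Z)$ has weight $0$. Since $\Y$ is a smooth affine surface, $H^1_c(\Y)=0$, so $H^1(\X)$ embeds in $H^1(\mathcal Z)$. But $H^1(\X)$ has weight $1$ by Lemma~\ref{pure}, so it vanishes. Duality gives $H^3(\X)=0$.
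\end{proof}

\subsection{The trace formula}

Let $V_\chi$ be an irreducible representation of $S_n$ whose restriction to $\Gamma$ is nontrivial. Let $H_\chi^\pm$ be the $\pm1$-eigenspaces of $\iota$ on $(V_\chi\otimes H^2(\X))^\Gamma$. The representation $V_\chi$ is orthogonal, so the cup product makes Lemma~\ref{fe} applicable to each $H_\chi^\pm$. Put
\[
t_m^\pm(\chi)=\operatorname{Tr}(F^m\mid H_\chi^\pm),\qquad T_{m,e}(\chi)=t_m^+(\chi)+(-1)^et_m^-(\chi).
\]
Let $\pi_\kappa$ be multiplication by $\kappa$ on the nonzero residues modulo $Q+1$. Let $J=\rho\,(G\times G)$, where $\rho$ is an involution exchanging the two blocks of $Q$ letters. In the products below, the factors act on disjoint sets of letters, and any remaining letter is fixed.

\begin{theorem}\label{trace}
For $m\geq1$ we have $T_{m,e}(\chi)=\Sigma_{m,e}(\chi)+\av{C_\kappa(n)}+R_{m,e}(\chi)$, where
\begin{align*}
R_{m,e}(\chi)={}&(q-(-1)^e)\av{G_m\times C_\kappa(Q+1)}-\av{G_m\times\pi_\kappa}+\av{P_m\times\pi_\kappa}\\
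&+\begin{cases}2(q+1)\av{G_m\times P_m}-\av{G_m\times G_m},&e=0,\\ \av J,&e=1.\end{cases}
\end{align*}
\end{theorem}

\begin{proof}
By Lemma~\ref{lef}(i) and Theorem~\ref{geom}, $T_{m,e}(\chi)$ is the sum of the averages of $\chi$ on the Frobenius cosets at all fixed points of $\Phi$ in $\B$. On $D$ and $E$, a coset is determined by its action on the simple roots, by Lemma~\ref{local} and because it lies in $\Gamma$. Note that for $p=2$, multiplication by $\kappa$ on $\mathbb Z/5$ has the parity of $m$.

The fixed points of $E$ are the $q-(-1)^e$ solutions of $t^\kappa=t$. Let $\zeta$ have order $Q+1$, and let $x^{Q+1}=t$. Then $x^\kappa=\zeta^ix$ for some $i$, and $\Phi$ acts on the roots $\zeta^jx$ by $j\mapsto\kappa j+i$. Each $i$ occurs for equally many $x$. This gives the first term. The next two terms correct the contribution of $t=1$, where the inertia group is $P$.

Let $e=0$. For $\sigma\in P_m$, the equation $F^mx=\sigma x$ has $q+1-\fix(\sigma)$ solutions on the curve $\mathcal C$ of Lemma~\ref{dickson}(i). So $D$ and $\iota D$ each contribute
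\[
(q+1)\av{G_m\times P_m}-\av{G_m\times G_m}.
\]
At $K$ the substitution \eqref{nf} is defined over $\gf_p$, so the coset is $G_m\times G_m$ by Lemma~\ref{dickson}(ii).

Let $e=1$. Then $\Phi$ exchanges $D$ and $\iota D$. The elements of the coset at $K$ exchange the roots near $0$ with those near $\infty$. Their squares lie in the coset for $\Phi^2=F^{2m}$, which is $G\times G$. So the coset is conjugate to $J$.
\end{proof}

\section{Dimensions of the eigenspaces}\label{dims}

Let $\Y^*$ be $\Y$ with the fibre over $O$ removed. For $m\ge1$,
\[
\Sigma_{m,e}(\chi)=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\chi(\sigma)\,\Lambda(\sigma^{-1}\Phi_{m,e},\Y^*).
\]
We use this formula to define $\Sigma_{0,e}$. Setting $m=0$ extends Lemma~\ref{small} and Theorem~\ref{trace} to $q=1$, with $g'=Q+1$. Since $\dim H_\chi^\pm=(T_{0,0}\pm T_{0,1})/2$, the next theorem gives all the dimensions.

Define cycle types $(u_1,u_2,v_1,v_2)$ as $(3,\,3^2,\,2^3,\,6)$ for $p=3$, and as $(2^2,\,2^4,\,2^4,\,4^2)$ for $p=2$.

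\begin{theorem}\label{dim}
We have
\[
\Sigma_{0,0}(\chi)=\frac{\chi(1)-2\chi(u_1)+\chi(u_2)}{Q^2},\qquad
\Sigma_{0,1}(\chi)=\frac{\chi(v_2)-n\chi(v_1)}{Q}.
\]
\end{theorem}

\begin{proof}
Let $g=\sigma^{-1}\iota^e$, and suppose $\Lambda(g,\Y^*)\ne0$. By Lemma~\ref{lef}(ii), the prime-to-$p$ part of $g$ fixes a point of $\Y^*$. By Lemma~\ref{lef}(iii), applied to $\X$ and $\X\setminus\Y^*$, the element $g$ fixes a point of $\X$.

Let $e=0$. Since $\Gamma$ acts freely on $\Y^*$, $\sigma$ is a $p$-element of an inertia group. By Lemma~\ref{local} it has type $1$, $u_1$ or $u_2$. So $\Sigma_{0,0}(\chi)$ is a fixed linear combination of $\chi(1),\chi(u_1),\chi(u_2)$. These types have $2Q+1$, $Q+1$ and $1$ fixed points. By Lemma~\ref{small} with $m=0$, the functional $\Sigma_{0,0}$ takes the values $0,0,2$ on $1$, $\fix$ and $\fix(\fix-1)$. These three equations give the coefficients $Q^{-2}(1,-2,1)$.

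Let $e=1$. If $\sigma^{-1}\iota$ fixes a point of $\Y$, then $\sigma$ permutes $n$ distinct roots by a map $x\mapsto\lambda/x$, so it has type $v_1$. For $p=3$, it follows that the prime-to-$3$ part of $\sigma$ has type $v_1$. Thus $\sigma$ has type $v_1$ or $v_2$. For $p=2$, $\sigma$ is a $2$-element. The only fixed points of $\iota$ outside $\B^\circ$ are then the point $t=1$ of $E$ and the point $K$. As in the proof of Theorem~\ref{trace}, their cosets are $P\times\pi_{-1}$ and $J$. Thus $\sigma$ has type $v_1$, $v_2$ or $2^2$.

By Lemma~\ref{small} with $m=0$, the functional $\Sigma_{0,1}$ takes the values $-2,-2,-2n$ on $1$, $\fix$ and $\nu$. Both $v_1$ and $v_2$ have exactly one fixed point, so the coefficient of $2^2$ is zero. Finally $\nu(v_1)=2Q$ and $\nu(v_2)=0$, which gives the other two coefficients.
\end{proof}

\section{Frobenius eigenvalues}\label{eig}

The dimensions and traces in this section are obtained by inserting Theorem~\ref{dim} and the counts of Appendix~\ref{app} into Theorem~\ref{trace}. We use the character tables of $S_7$ and $S_9$ \cite{JK}, and label characters by partitions. For example, take $p=3$ and $\chi=(331)$. Then $\Sigma_{1,0}=2\chi(7)+2\chi(6)+2\chi(4\,3)=-2$, the point $O$ contributes $\chi(6)=0$, and $R_{1,0}=-2$. Hence $T_{1,0}=-4$.

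\subsection{The ternary case}

\begin{theorem}\label{eig3}
For $p=3$, the spaces $H^\pm_\chi$ vanish for $\chi=(511)$ and $(21^5)$. The eigenvalues of $F$ on the others are given in the last two columns below.
\[
\begin{array}{c|c|c|l|l}
\chi&\dim H^+,\ \dim H^-&T_{1,0},\ T_{1,1},\ T_{2,0}&H^+&H^-\\ \hline
(61)&1,0&3,3,9&3&\\
(52)&1,1&6,0,18&3&3\\
(43)&2,1&9,3,27&3,3&3\\
(421)&1,1&0,6,18&3&-3\\
(41^3)&0,1&-3,3,9&&-3\\
(331)&2,0&-4,-4,-2&[y+4]&\\
(322)&1,3&4,2,4&3&3,[y+2]\\
(3211)&3,3&-2,-4,-2&-3,[y]&-3,[y-4]\\
(2^31)&2,2&-2,2,4&3,-3&[y+2]\\
(31^4)&0,3&1,-1,7&&-3,[y-4]\\
(2^21^3)&3,0&3,3,-9&3,[y]&\\
(1^7)&1,0&-3,-3,9&-3&
\end{array}
\]
\end{theorem}

\begin{proof}
The values $T_{1,0}$ and $T_{1,1}$ give the trace $t$ of $F$ on each space. Apply Lemma~\ref{fe}. In dimension two the eigenvalues are $[y-t]$, or possibly $3,-3$ if $t=0$. In dimension three they are $3,[y-t+3]$ or $-3,[y-t-3]$. In each row, exactly one choice gives the value $T_{2,0}$.
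\end{proof}

\subsection{The binary case}

Conjugate partitions give the same character of $A_9$, so we list one from each pair.

\begin{theorem}\label{eig2}
For $p=2$, the spaces $H_\chi^\pm$ vanish for $\chi=(711)$. The eigenvalues of $F$ on the others are given in the last two columns below.
{\small
\[
\begin{array}{c|c|l|l|l|l}
\chi&\dim H^\pm&t_1^+,t_2^+,\dots&t_1^-,t_2^-,\dots&H^+&H^-\\ \hline
(81)&1,0&2&&2&\\
(72)&1,1&2&2&2&2\\
(63)&3,1&2,12&2&2,2,-2&2\\
(621)&2,2&0,8&0,-8&2,-2&[y]\\
(61^3)&2,3&-4,8&-2,-4&-2,-2&-2,[y]\\
(54)&2,2&4,8&0,8&2,2&2,-2\\
(51^4)&3,7&-6,12&-2,14,-8,-14&-2,-2,-2&2,-2,-2,[y^2-9]\\
(333)&8,0&0,0,0,68&&[(y^2-1)(y^2-15)]&\\
(441)&3,7&1,-3&-1,-1,17,19&2,[y+1]&-2,[h_1]\\
(531)&9,5&-3,-5,3,-29&1,-3,-17,17&-2,[(y+3)h_3]&-2,[y(y-3)]\\
(5211)&9,7&3,-5,33,19&0,-2,-18,50&2,[(y-1)h_4]&2,[yh_5]\\
(522)&4,10&-1,1,11,49&0,4,-18,-20&2,-2,[y+1]&[(y+3)h_2]\\
(432)&12,11&-1,1,11,9&1,1,-17,-7&2,-2,[h_6]&2,[h_7]\\
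(4311)&13,14&1,5,-5,-7&-1,-3,-1,9&2,2,-2,[h_8]&2,-2,[yh_9]
\end{array}
\]}
\end{theorem}

\begin{proof}
Call a quantity \emph{predicted} if it is computed from the listed eigenvalues. The predicted dimensions and traces agree with the true ones in the middle columns.

\emph{Step 1: dimension at most nine.} Lemma~\ref{fe} settles the spaces of dimension at most five. It also settles the three spaces of dimension seven, where $e_3=10,5,-6$, and the space of dimension eight, where $e_4=-17$. In the two spaces of dimension nine, $e_4=22$ and $46$, and $e_5=2\eta e_4$. The sign opposite to the predicted one would give $t_5=407$ and $-887$, respectively. Both violate $|t_5|\le9\cdot2^5$.

It remains to treat $(522)$, $(432)$ and $(4311)$. Let $n_C$ be the number of points counted in $\Sigma_{m,e}$ for which $\sigma_\beta$ has type $C$. Column orthogonality in $A_9$ expresses $n_C$ through the sums $\Sigma_{m,e}(\chi)$. So Theorem~\ref{trace} and the first column of Lemma~\ref{small} give a predicted value of $n_C$. We need the following character values and predictions.
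{\small
\[
\begin{array}{c|rrrrr}
C&1&2^2&3&2^4&3^2\\ \hline
\text{centralizer order}&181440&480&1080&192&54\\
(522)&120&0&0&8&-3\\
(432)&168&4&-15&0&0\\
(4311)&216&-4&-9&0&0
\end{array}
\qquad
\begin{array}{c|rrrrr}
(m,e)&n_1&n_{2^2}&n_3&n_{2^4}&n_{3^2}\\ \hline
(5,0)&0&0&0&5&10\\
(5,1)&0&5&0&0&30\\
(6,0)&0&0&6\\
(6,1)&0&6&0\\
(7,0)&0&14&14\\
(7,1)&0&56&0\\
(8,1)&0
\end{array}
\]}
Write $\Delta$ for the true value minus the predicted value. Let $x,u,v$ be $\Delta T_{m,e}$ for $(522)$, $(432)$ and $(4311)$. Then
\begin{equation}\label{dx}
\Delta n_{2^4}=x/24,\qquad\Delta n_{3^2}=-x/18 .
\end{equation}
When $x=0$, we also have
\begin{equation}\label{duv}
\Delta n_1=\frac{7u+9v}{7560},\qquad\Delta n_{2^2}=\frac{u-v}{120},\qquad\Delta n_3=-\frac{5u+3v}{360},
\end{equation}
and consequently
\begin{equation}\label{rel}
21\Delta n_1+\Delta n_{2^2}+2\Delta n_3=0,\qquad 2u=135(7\Delta n_1+\Delta n_{2^2}).
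\end{equation}

If $r$ is an odd prime dividing $m$, then $\Phi_{m,e}=\Phi_{m/r,e}^r$. The map $\Phi_{m/r,e}$ permutes the points counted by $n_C$ in orbits of size $1$ or $r$. At a fixed point, $C$ is the $r$th power of a type occurring for $(m/r,e)$. By Appendix~\ref{app}, only the type $9$ occurs for $m=1$, and only $9$, $6\,2$, $5\,3$ and $4^2$ occur for $m=2$. Hence for the five types above,
\begin{equation}\label{div}
r\mid n_C\qquad\text{when }(m,r)=(5,5),\ (6,3),\ (7,7).
\end{equation}

\emph{Step 2: $m=5$.} By \eqref{dx} and \eqref{div}, $360\mid x$. Nonnegativity of $n_{2^4}$ and $n_{3^2}$ gives $-120\le x\le180$ for $e=0$, so $x=0$ there. Since $H^+_{(522)}$ is already known, $t_5^-(522)$ is as predicted. Thus $e_5=24\ne0$ on $H^-_{(522)}$, and Lemma~\ref{fe} determines this space. From now on $x=0$ for all $m$ and $e$.

By \eqref{rel}, $21n_1+n_{2^2}+2n_3$ equals $0$ for $e=0$ and $5$ for $e=1$. The only solutions in nonnegative multiples of $5$ are the predicted ones. So $u=v=0$.

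\emph{Step 3: $m=6$.} Now $21n_1+n_{2^2}+2n_3$ equals $12$ for $e=0$ and $6$ for $e=1$. By \eqref{div}, $n_1=0$ and $\Delta n_{2^2}=6j_e$, where $j_0\in\{0,1,2\}$ and $j_1\in\{-1,0\}$. By \eqref{rel}, $u=405j_e$, so
\[
\Delta t_6^-(432)=405(j_0-j_1)/2 .
\]
The space $H^-_{(432)}$ has dimension $11$ and $e_5=29$, so $e_6=\pm58$. Therefore $|\Delta t_6^-(432)|$ is $0$ or $696$. This forces $j_0=j_1=0$. Hence $u=v=0$, and $H^-_{(432)}$ is determined.

\emph{Step 4: $m=7$.} The space $H^+_{(432)}$ has dimension $12$ and $e_5=17$, so $e_7=\pm68$. Thus $|u|$ is $0$ or $952$. By \eqref{rel}, $135\mid2u$, so $u=0$ and this space is determined.

Then $v=840\Delta n_1$ by \eqref{duv}, and this is a multiple of $5880$ by \eqref{div}. The predicted values of $T_{7,e}(4311)$ are $1008$ and $296$. The true ones have absolute value at most $27\cdot2^7=3456$. So $v=0$. Since $H^+_{(4311)}$ has dimension $13$ and $e_6=-30$, it is determined.

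\emph{Step 5: $m=8$.} Only the sign $\eta$ on $H^-_{(4311)}$ is left. Here $e_6=32$, so $e_8=\pm128$. The wrong sign would give $|v|=2048$ for $(m,e)=(8,1)$. This contradicts $v=840\Delta n_1$.
\end{proof}

\section{Completion of the cross-correlation distributions}\label{done}

Let $m$ be admissible. By Young's rule, the function $\fix(\fix-1)\cdots(\fix-j+1)$ contains the character $\lambda$ as many times as there are standard tableaux of skew shape $\lambda/(n-j)$. In \eqref{Mj}, a character that is trivial on $\Gamma$ contributes $q^2-q-1$. Every other character contributes $T_{m,1}-R_{m,1}$, by Theorem~\ref{trace}. In particular $M_0=M_1=q^2-q-1$.

\begin{proof}[Proof of Theorem~\ref{bin}]
For even $m$ we have $w(y)=2\theta q$, $w(y+t)=w(y-t)$ and $w(y^2-15)=2\theta W_1$. Theorem~\ref{eig2} gives
\[
M_2=(q-1)(q-2+2\theta),\qquad M_3=q^2-7q+18+6\theta(q-3).
\]
With respect to the fourteen column headings of Theorem~\ref{bin}, it also gives
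\begin{align*}
M_4&=(1,-22,12,103,-104,5,0,-4,0,-2,3,3,0,0),\\
M_5&=(1,-70,20,447,-448,33,0,-20,-4,-10,15,19,5,11),\\
M_6&=(1,-198,32,1585,-1584,143,10,-70,-24,-40,54,69,46,66),\\
M_7&=(1,-518,56,4537,-4536,435,42,-190,-84,-120,162,189,168,216).
\end{align*}
An element of $A_9$ fixing seven letters is the identity, so $M_8=M_9=2M_7$. Apply \eqref{inv}, and add the counts of Lemma~\ref{insep} with $g=3-2\theta$. Finally remove $a=0$, for which $N(0)=1$. The result is the table in Theorem~\ref{bin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ter}]
Put $\epsilon=(-1)^m$, so that $w(y+4)=\epsilon w_1$. Theorem~\ref{eig3} gives
\begin{align*}
M_2&=(q-1)(q-2+\epsilon),\qquad M_3=(q-3)(q-4+3\epsilon),\\
M_4&=q^2-15q+45+\epsilon(8q-39)+(3\epsilon-4)w_1-2w_2+3w_3,\\
M_5&=q^2-22q+116+\epsilon(25q-110)+(11\epsilon-20)w_1-15w_2+19w_3,\\
M_6=M_7&=q^2-22q+211+\epsilon(50q-210)+(21\epsilon-50)w_1-35w_2+49w_3 .
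\end{align*}
Apply \eqref{inv}, add the counts of Lemma~\ref{insep} with $g=3-\epsilon$, and remove $a=0$. Since $w_3=0$ for odd $m$, we obtain the table in Theorem~\ref{ter}.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{eig3} and~\ref{eig2} contain more than the two correlation distributions. By character orthogonality they give the frequency of every cycle type, for all $m$, both on the unit circle ($e=1$) and for factorization over $\gf_q$ ($e=0$). The case $s=4$ with $p\ge5$ is not covered, because our description of the ramification requires $s-1$ to be a power of $p$.

\appendix
\section{Cycle types for small fields}\label{app}

The points counted in $\Sigma_{m,e}$ have the following representatives.
\begin{itemize}
\item For $e=0$, take $X^n+X^{Q+1}+bX^Q+c$ with $b,c\in\gf_q$ and $c\ne0,b$. Count those with $b=0$ twice, to account for their images under $\iota$. The cycle type is the factorization type over $\gf_q$.
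\item For $e=1$, take $X^n+aX^{Q+1}+c\bar aX^Q+c$ with $c\in U_{q+1}$, and with one $a$ from each nontrivial coset of $U_{q+1}$ in $\gf_{q^2}^*$. The cycle type is that of $x\mapsto x^{-q}$ on the roots.
\end{itemize}
The number of points of each type is as follows, for $p=3$ and then for $p=2$.
\[
\begin{array}{c|cccccccccc}
(m,e)&7&6&5\,2&5&4\,3&4\,2&3^2&3\,2^2&3\,2&2^3\\ \hline
(1,0)&2&2&0&0&2&0&0&0&0&0\\
(1,1)&0&4&0&0&0&0&0&0&0&0\\
(2,0)&14&14&8&8&4&10&6&2&4&2
\end{array}
\]
\[
\begin{array}{c|ccccccccccccc}
(m,e)&9&7&6\,2&5\,3&5\,2^2&5&4^2&4\,3\,2&4\,2&3^3&3^2&3\,2^2&2^4\\ \hline
(1,0)&2&0&0&0&0&0&0&0&0&0&0&0&0\\
(2,0)&6&0&0&4&0&0&2&0&0&0&0&0&0\\
(2,1)&0&0&4&4&0&0&2&0&0&0&0&0&0\\
(3,0)&18&6&18&0&0&0&3&6&0&2&3&0&0\\
(3,1)&12&18&3&0&0&0&3&12&0&0&0&6&0\\
(4,0)&46&32&52&16&8&0&36&24&4&8&4&8&2\\
(4,1)&64&40&32&32&8&8&20&8&4&8&4&8&2
\end{array}
\]
For $p=2$ and $(m,e)=(1,1)$ there are no points.

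Each row is a finite enumeration of at most $240$ polynomials and can be checked by factoring them. We carried it out without software, as follows. Fixed points and $2$-cycles consist of roots in $\gf_{q^2}$, and each such root imposes a linear condition on the coefficients. Listing these conditions gives the number of fixed points and $2$-cycles of every polynomial.

For $p=3$, these two numbers and the parity determine the type. When $\delta=c=1$, the discriminant is $(ab-1)^3$, so the sign is $(-1)^e$ times the quadratic character of $ab-1$ in $\gf_q$.

For $p=2$ all types are even, so it remains only to separate $9$ from $3^3$, and $5\,3$ from $4^2$. For $m\le2$ and $e=0$, one looks for roots in $\gf_{q^3}$. For $(m,e)=(2,1)$, every polynomial has a fixed root, and the identity $T_{2,1}(333)=T_{2,0}(333)$, which follows from $H^-_{(333)}=0$, fixes the one unknown. For $m=3,4$, the two unknowns are fixed by Theorem~\ref{trace} for $(54)$ and $(621)$, whose eigenvalues depend only on the rows with $m\le2$.

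\end{document}
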